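# Estimating the number of contingency tables by covering a cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok proved that the number of $m\times n$ non-negative integer matrices with given row and column sums and total $N$ agrees, within a factor of $N^{O(m+n)}$, with the value of a convex optimization problem. We give a short proof, which uses shortest paths in a graph and Fubini's theorem. We cover a cube by pieces indexed by a matrix and a spanning tree, and show that each piece has small volume. No inequalities for permanents and no log-concavity properties of the counting function are needed. The proof also applies to weighted matrices, in particular to integer flows, and yields Barvinok's estimate for the volume of a transportation polytope.

## 1. Introduction and main results

Fix integers $m,n>1$ and vectors $R=(r_1,\ldots,r_m)$ and $C=(c_1,\ldots,c_n)$ of positive integers with
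$$r_1+\cdots+r_m=c_1+\cdots+c_n=N.$$
By a *table* we mean an $m\times n$ non-negative integer matrix $D=(d_{ij})$ with row sums $R$ and column sums $C$. The number of tables is denoted by $\#(R,C)$. Throughout the paper, $k=m+n-1$.

Our aim is a simple proof of the following theorem of Barvinok [Ba09, Theorem 1.1].

**(1.1) Theorem.** *The function*
$$F(\mathbf x,\mathbf y)=\prod_{i=1}^m x_i^{-r_i}\prod_{j=1}^n y_j^{-c_j}\prod_{ij}\frac1{1-x_iy_j}$$
*has a minimum $\rho=\rho(R,C)$ on the open cube $0<x_i,y_j<1$, and*
$$\rho\ \ge\ \#(R,C)\ \ge\ N^{-5(m+n)}\rho .$$

In fact, we show that $\#(R,C)\ge\rho/\kappa$, where
$$\kappa=\kappa(R,C)=2\bigl(2\ln(4mn)\bigr)^{k}\prod_{i=2}^m(r_i+n)\prod_{j=1}^n(c_j+m).\tag{1.1.1}$$

The proof in [Ba09] writes $\#(R,C)$ as an integral of permanents. It then applies matrix scaling, the van der Waerden inequality, and estimates for sections of a simplex. Brändén, Leake and Pak [BLP23] found another proof, based on the theory of Lorentzian polynomials; see also [LM26a]. Recently, Leake and Mohammadi Yekta [LM26b] obtained a bound for all totally unimodular systems without that theory. They prove combinatorially that the number of solutions is log-concave along lines, and deduce a log-concavity property of truncated generating functions. They then eliminate the variables one at a time by Gurvits's capacity method, using a univariate coefficient inequality, and finally remove the truncation. The proof below needs none of these steps.

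Our factor $1/\kappa$ is larger than the explicit factor of [Ba09], see Remark 4.3. It is smaller than the factor $e^{-k}\prod_{i\ge2}(r_i+1)^{-1}\prod_j(c_j+1)^{-1}$ of [BLP23], so what we gain over that paper is simplicity only.

Let $\mathcal P=\mathcal P(R,C)$ be the *transportation polytope*, which consists of the non-negative real matrices with row sums $R$ and column sums $C$. We measure its $(m-1)(n-1)$-dimensional volume in the Euclidean metric of $\mathbb R^{mn}$. From (1.1.1) we deduce [Ba09, Theorem 1.2].

**(1.2) Theorem.** *Let $\beta$ be the largest value of $\prod_{ij}x_{ij}$ for $X=(x_{ij})\in\mathcal P$. Then*
$$N^{5(m+n)}e^{mn}\beta\ \ge\ \operatorname{vol}\mathcal P\ \ge\ N^{-5(m+n)}e^{mn}\beta .$$

Weights cause no extra difficulty. Given a non-negative $m\times n$ matrix $W=(w_{ij})$, let
$$w(D)=\prod_{ij}w_{ij}^{d_{ij}}\qquad\text{and}\qquad T(R,C;W)=\sum_D w(D),$$
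where $D$ ranges over the tables and $0^0=1$. For a 0-1 matrix $W$, this sum counts integer flows in a bipartite network. We call a pair of positive vectors $\mathbf x\in\mathbb R^m$, $\mathbf y\in\mathbb R^n$ *admissible* if $w_{ij}x_iy_j<1$ for all $i,j$. The next statement is [Ba09, Theorem 1.3] with our constants.

**(1.3) Theorem.** *Let $\rho=\rho(R,C;W)$ be the infimum of*
$$F(\mathbf x,\mathbf y;W)=\prod_{i=1}^m x_i^{-r_i}\prod_{j=1}^n y_j^{-c_j}\prod_{ij}\frac1{1-w_{ij}x_iy_j}$$
*over all admissible pairs. Then*
$$\rho\ \ge\ T(R,C;W)\ \ge\ \rho/\kappa\ \ge\ N^{-5(m+n)}\rho .$$

The idea is as follows. A table $D$ and an admissible pair $(\mathbf x,\mathbf y)$ define a box
$$\prod_{ij}\bigl[q_{ij}^{d_{ij}+1},\,q_{ij}^{d_{ij}}\bigr]\subset[0,1]^{mn},\qquad\text{where}\quad q_{ij}=w_{ij}x_iy_j .$$
For positive $W$, its volume is at most $w(D)/\rho$. We show that every interior point of the cube lies in such a box, with a pair $(\mathbf x,\mathbf y)$ that can be read off from just $k$ coordinates of the point. Consequently, letting the pair vary costs only a factor of $N^{O(k)}$ in volume, and the tables must have large total weight to cover the cube.

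The ingredients have precedents. The volume of a box is the probability of $D$ for a matrix of independent geometric random variables, a model used by Barvinok and Hartigan [BH10]. Lemma 2.3 is a version of the existence theorem for biproportional apportionment of Balinski and Demange [BD89], and proving it by minimum cost flows is standard [RZ07], [GP08]. Conditioning on an optimal basis, as we do in Lemma 3.2, comes from the analysis of linear programs with random costs by Karp and by Dyer, Frieze and McDiarmid [DFM86]. Random costs were applied to counting, in a different way, in [BS07]. Adjusting parameters to a fixed random seed so as to hit a prescribed statistic appears in [EL97]. As far as we know, the use of these ideas to bound $T(R,C;W)$ from below is new.

In Section 2, we construct the covering. In Section 3, we bound the volume of one piece. In Section 4, we add up the volumes and obtain Theorems 1.1 and 1.3. In Section 5, we derive Theorem 1.2.

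## 2. Preliminaries from network flows

We recall the standard fact about shortest paths, with its proof.

**(2.1) Lemma.** *Suppose that the arcs of a finite directed graph have real lengths $\ell(a,b)$, that no directed cycle has negative length, and that every vertex can be reached from a vertex $o$. Then there are a function $\phi$ on the vertices and a spanning tree, directed away from $o$, such that*
$$\phi(b)-\phi(a)\le \ell(a,b)$$
*for every arc $(a,b)$, with equality on the arcs of the tree.*

*Proof.* Let $\phi(a)$ be the least length of a walk from $o$ to $a$. It exists because deleting a cycle from a walk does not increase the length. The inequalities follow by appending an arc to a shortest walk. Initial segments of shortest walks are shortest, so equality holds on every arc of a shortest walk. Hence all vertices can be reached from $o$ along arcs with equality, and breadth-first search along these arcs produces the tree. $\square$

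**(2.2) Tables and trees.** In the rest of this section and in Section 3, we assume that all $w_{ij}$ are positive.

We view the cells $(i,j)$ as the edges of the complete bipartite graph whose vertices are the rows and the columns. A spanning tree $\tau$ of this graph consists of $k$ cells. We always root it at the first row, so every other vertex has a parent.

Let $D$ be a table and $\tau$ a spanning tree. For $(i,j)\in\tau$, put
$$h_{ij}=\begin{cases}d_{ij}+1&\text{if row $i$ is the parent of column $j$,}\\ d_{ij}&\text{if column $j$ is the parent of row $i$.}\end{cases}$$
We say that a matrix $U=(u_{ij})\in(0,1)^{mn}$ *fits* $(D,\tau)$ if there are positive vectors $\mathbf x,\mathbf y$ for which the numbers $q_{ij}=w_{ij}x_iy_j$ satisfy
$$q_{ij}^{d_{ij}+1}\le u_{ij}\le q_{ij}^{d_{ij}}\qquad\text{for all }i,j\tag{2.2.1}$$
and
$$u_{ij}=q_{ij}^{h_{ij}}\qquad\text{for }(i,j)\in\tau.\tag{2.2.2}$$
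Since $u_{ij}<1$, these conditions force $(\mathbf x,\mathbf y)$ to be admissible and all $h_{ij}$ to be positive.

**(2.3) Lemma.** *Every $U\in(0,1)^{mn}$ fits some pair $(D,\tau)$.*

*Proof.* For $l=1,2,\ldots$, let
$$f_{ij}(l)=\frac{\ln u_{ij}}{l}-\ln w_{ij}.$$
This is an increasing function of $l$. The set of tables is finite and non-empty, so we can choose a table $D$ that minimizes the cost
$$\sum_{ij}\sum_{l=1}^{d_{ij}}f_{ij}(l).$$
Form a directed graph on the rows and columns, with

- an arc of length $f_{ij}(d_{ij}+1)$ from row $i$ to column $j$, for all $i,j$;
- an arc of length $-f_{ij}(d_{ij})$ from column $j$ to row $i$, whenever $d_{ij}\ge1$.

Every column can be reached from the first row. Since all $r_i$ are positive, so can every row.

We check that there are no negative cycles. A cycle with two arcs has length $f_{ij}(d_{ij}+1)-f_{ij}(d_{ij})>0$. A simple cycle with more arcs uses distinct cells. Add 1 to $D$ in the cells that it traverses from row to column, and subtract 1 in the cells that it traverses from column to row. The result is again a table, and the change in cost equals the length of the cycle. By the choice of $D$, this length is non-negative.

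Lemma 2.1 now gives a spanning tree $\tau$ and numbers $s_i$ for the rows and $t_j$ for the columns such that
$$t_j-s_i\le f_{ij}(d_{ij}+1)\quad\text{for all }i,j,\qquad t_j-s_i\ge f_{ij}(d_{ij})\quad\text{if }d_{ij}\ge1.$$
Take $x_i=e^{-s_i}$ and $y_j=e^{t_j}$, so that $\ln q_{ij}=\ln w_{ij}+t_j-s_i$. The two inequalities become $q_{ij}^{d_{ij}+1}\le u_{ij}$ and $u_{ij}\le q_{ij}^{d_{ij}}$, and the latter is trivially true for $d_{ij}=0$. This is (2.2.1). Equality on the arcs of the tree is (2.2.2). $\square$

## 3. The volume of a piece of the cube

**(3.1) The pieces.** Let $D$ be a table, let $(\mathbf x,\mathbf y)$ be admissible, and let $q_{ij}=w_{ij}x_iy_j$. Since $D$ has row sums $R$ and column sums $C$, we have
$$\prod_{ij}q_{ij}^{d_{ij}}(1-q_{ij})=\frac{w(D)}{F(\mathbf x,\mathbf y;W)}.\tag{3.1.1}$$
This identity also holds if some weights vanish. Summing over the tables and using $\sum_{d\ge0}q^d(1-q)=1$, we get $T(R,C;W)\le F(\mathbf x,\mathbf y;W)$. Therefore,
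$$T(R,C;W)\le\rho\tag{3.1.2}$$
for every non-negative $W$. In particular, $\rho>0$ when $W$ is positive.

Let
$$\epsilon=\frac1{4mn}\qquad\text{and}\qquad Q=[\epsilon,1-\epsilon]^{mn}.$$
By Bernoulli's inequality, $\operatorname{vol}Q\ge1-2\epsilon mn=1/2$. We denote by $S(D,\tau)$ the set of all $U\in Q$ that fit $(D,\tau)$.

**(3.2) Lemma.** *For every table $D$ and every spanning tree $\tau$, the set $S(D,\tau)$ is closed and*
$$\operatorname{vol}S(D,\tau)\ \le\ \frac{w(D)}{\rho}\,\bigl(2\ln(4mn)\bigr)^k\prod_{(i,j)\in\tau}(d_{ij}+1).$$

*Proof.* We may assume that the set is non-empty, so that all $h_{ij}$ are positive. Multiplying $\mathbf x$ and dividing $\mathbf y$ by the same positive number does not change the $q_{ij}$, so we may require $x_1=1$. Equations (2.2.2) read
$$w_{ij}x_iy_j=u_{ij}^{1/h_{ij}}\qquad\text{for }(i,j)\in\tau.$$
Solving them from the root outward, we obtain $\mathbf x$ and $\mathbf y$ uniquely, as continuous functions of the $k$ coordinates of $U$ in $\tau$. Hence the inequalities (2.2.1) define a closed subset of $Q$.

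Fix these $k$ coordinates, and suppose that the corresponding slice of $S(D,\tau)$ is non-empty. Then $(\mathbf x,\mathbf y)$ is a fixed admissible pair. On the slice, each remaining coordinate $u_{ij}$ lies in a fixed interval of length $q_{ij}^{d_{ij}}(1-q_{ij})$. By (3.1.1), the $(mn-k)$-dimensional volume of the slice is at most
$$\prod_{(i,j)\notin\tau}q_{ij}^{d_{ij}}(1-q_{ij})\ \le\ \frac{w(D)}{\rho}\prod_{(i,j)\in\tau}\frac1{q_{ij}^{d_{ij}}(1-q_{ij})}.$$
If $0<q<1$ and $q^{d+1}\le u\le q^d$, then $1-u\le1-q^{d+1}\le(d+1)(1-q)$, and so
$$q^d(1-q)\ \ge\ \frac{u(1-u)}{d+1}.$$
Thus the volume of the slice is at most
$$\frac{w(D)}{\rho}\prod_{(i,j)\in\tau}\frac{d_{ij}+1}{u_{ij}(1-u_{ij})}.$$
It remains to integrate over the $k$ coordinates in $\tau$, using
$$\int_\epsilon^{1-\epsilon}\frac{du}{u(1-u)}=2\ln\frac{1-\epsilon}{\epsilon}\le2\ln(4mn).\qquad\square$$

## 4. Proofs of Theorems 1.1 and 1.3

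**(4.1) Proof of Theorem 1.3.** The upper bound is (3.1.2).

For the lower bound, suppose first that $W$ is positive. A spanning tree is determined by choosing a parent for each vertex other than the root. Therefore, for every table $D$,
$$\sum_\tau\prod_{(i,j)\in\tau}(d_{ij}+1)\ \le\ \prod_{i=2}^m\Bigl(\sum_{j=1}^n(d_{ij}+1)\Bigr)\prod_{j=1}^n\Bigl(\sum_{i=1}^m(d_{ij}+1)\Bigr)=\prod_{i=2}^m(r_i+n)\prod_{j=1}^n(c_j+m).$$
By Lemma 2.3, the sets $S(D,\tau)$ cover $Q$. By Lemma 3.2 and (1.1.1),
$$\frac12\ \le\ \operatorname{vol}Q\ \le\ \sum_D\sum_\tau\operatorname{vol}S(D,\tau)\ \le\ \frac\kappa2\cdot\frac{T(R,C;W)}{\rho}.$$
Hence $T(R,C;W)\ge\rho/\kappa$.

If $W$ is only non-negative, let $W_\delta=(w_{ij}+\delta)$ for $\delta>0$. A pair admissible for $W_\delta$ is admissible for $W$, and $F(\mathbf x,\mathbf y;W_\delta)\ge F(\mathbf x,\mathbf y;W)$. Therefore,
$$T(R,C;W_\delta)\ \ge\ \rho(R,C;W_\delta)/\kappa\ \ge\ \rho(R,C;W)/\kappa,$$
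and we let $\delta\to0$.

Finally, since $2\le m,n\le N$, we have $r_i+n\le2N$, $c_j+m\le2N$ and $2\ln(4mn)\le4\ln(2N)\le4N$. Hence
$$\kappa\le2(8N^2)^k\le N^{5(m+n)}.\qquad\square$$

**(4.2) Proof of Theorem 1.1.** Take $w_{ij}=1$ for all $i,j$ in Theorem 1.3. All points of the open cube are admissible, so we only need to show that the infimum over admissible pairs is attained in the cube. With $q_{ij}=x_iy_j$, we have
$$F(\mathbf x,\mathbf y)=\prod_{ij}\frac{q_{ij}^{-r_ic_j/N}}{1-q_{ij}}.$$
Each factor exceeds 1 and tends to infinity as $q_{ij}$ approaches 0 or 1. Along a minimizing sequence, all $q_{ij}$ therefore stay in a compact subset of $(0,1)$. After rescaling to $x_1=1$, we have $y_j=q_{1j}$ and $x_i=q_{i1}/q_{11}$, so a subsequence converges to an admissible pair that attains the infimum.

Rescale this pair so that $\max_ix_i=\max_jy_j$. The product of the two maxima is less than 1, so the rescaled pair lies in the open cube. $\square$

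**(4.3) Remark.** Apply the inequalities $e^{s-1}/\sqrt s\le s^s/s!\le e^s$ and $\Gamma\bigl(\frac{m+n}2\bigr)\le(mn/2)^k$ to the explicit factor displayed after Theorems 1.1 and 1.3 of [Ba09]. They show that this factor is at most
$$\tfrac12\bigl(mn(N+1)(N+mn)\bigr)^{-k}.$$
This is less than $1/\kappa$, because $2\ln(4mn)<mn(N+1)$ and both $r_i+n$ and $c_j+m$ are at most $N+mn$. So Theorem 1.3 implies those explicit bounds as well.

## 5. Proof of Theorem 1.2

Let $p=(m-1)(n-1)=mn-k$. Deleting the first row and the first column identifies the affine span of $\mathcal P$ with $\mathbb R^p$, and its integer points with $\mathbb Z^p$. Let $V$ be the volume of the image of $\mathcal P$.

The standard basis of $\mathbb R^p$ corresponds to the matrices $(e_i-e_1)(e_j-e_1)^{\mathsf T}$ with $i,j\ge2$. Their Gram matrix is the Kronecker product of two matrices of the form $I+J$, of orders $m-1$ and $n-1$, where $J$ is the matrix of all ones. Its determinant is $m^{n-1}n^{m-1}$. Hence
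$$V\ \le\ \operatorname{vol}\mathcal P=\sqrt{m^{n-1}n^{m-1}}\;V\ \le\ N^{m+n}V.$$

Let $Z=(z_{ij})\in\mathcal P$ be a matrix with $\prod_{ij}z_{ij}=\beta$. Since $\mathcal P$ contains the positive matrix $(r_ic_j/N)$, all $z_{ij}$ are positive.

**(5.1) The lower bound.** As in [BLP23, Section 8], we count integer points in dilations of $\mathcal P$. Let $t$ be a positive integer, and write $x_iy_j=e^{-v_{ij}}$ with $v_{ij}>0$. Since $1-e^{-v}\le v$ and $e^a\ge ea$, the function $F$ for the margins $(tR,tC)$ satisfies
$$F(\mathbf x,\mathbf y)=\prod_{ij}\frac{e^{tz_{ij}v_{ij}}}{1-e^{-v_{ij}}}\ \ge\ \prod_{ij}etz_{ij}=(et)^{mn}\beta.$$
By (1.1.1), we have $\kappa(tR,tC)\le t^k\kappa(R,C)$. Therefore,
$$\#(tR,tC)\ \ge\ \frac{\rho(tR,tC)}{\kappa(tR,tC)}\ \ge\ \frac{t^pe^{mn}\beta}{\kappa(R,C)}.$$
As $t\to\infty$, the ratio $\#(tR,tC)/t^p$ tends to $V$. Thus
$$\operatorname{vol}\mathcal P\ \ge\ V\ \ge\ e^{mn}\beta/\kappa\ \ge\ N^{-5(m+n)}e^{mn}\beta.$$

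**(5.2) The upper bound.** For $X\in\mathcal P$, the derivative of $\sum_{ij}\ln x_{ij}$ at $Z$ in the direction $X-Z$ is non-positive. In other words,
$$\sum_{ij}\frac{x_{ij}}{z_{ij}}\le mn\qquad\text{for all }X\in\mathcal P.$$
Taking $x_{ij}=r_ic_j/N$, we get $z_{ij}\ge1/(mnN)\ge N^{-3}$. Moreover, the image of $\mathcal P$ in $\mathbb R^p$ lies in the simplex given by $x_{ij}\ge0$ and $\sum_{i,j\ge2}x_{ij}/z_{ij}\le mn$. Therefore,
$$V\ \le\ \frac{(mn)^p}{p!}\prod_{i,j\ge2}z_{ij}\ \le\ e^{mn}\beta N^{3k},$$
and $\operatorname{vol}\mathcal P\le N^{4(m+n)}e^{mn}\beta$. $\square$
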